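\documentclass[a4paper,11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harmonic functions on the UIPQ]{Harmonic Functions of Polynomial
Growth on Planar Maps and on the Uniform Infinite Quadrangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the uniform infinite planar quadrangulation almost surely
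carries nonconstant harmonic functions of polynomial growth. This answers
a question of Benjamini, Duminil-Copin, Kozma and Yadin. More precisely,
there is a constant $\kappa$ such that, for every $k$, at least $2k+1$
linearly independent harmonic functions grow no faster than the power
$\kappa k$ of the distance. The proof rests on a deterministic inequality
which bounds the growth of a discrete harmonic function by the number of
its oscillations and the modulus of a family of separating cycles.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to construct harmonic functions of controlled
growth on planar graphs which have no uniform local geometry. For a graph
$G$ with a root $o$, let $\HH_\alpha(G)$ be the space of harmonic functions
satisfying
$$
|h(x)|\le C_h\,(1+d(o,x))^{\alpha}.
$$
On the square lattice $\dim\HH_k=2k+1$. On supercritical percolation
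clusters these spaces are also well understood \cite{BDKY}, \cite{AD},
because at large scales a cluster resembles Euclidean space. The uniform
infinite planar quadrangulation $Q_\infty$ (the UIPQ), introduced by Krikun
\cite{Kr}, is quite different. Its degrees are unbounded, its balls have
volume of order $r^4$, and it has bottlenecks at all scales.

Benjamini and Curien proved that bounded harmonic functions on $Q_\infty$
are constant \cite{BC1} and that its random walk is subdiffusive
\cite{BC2}. Gurel-Gurevich and Nachmias \cite{GN} proved that $Q_\infty$ is
recurrent. Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} deduced
from subdiffusivity that it has no nonconstant harmonic function of linear
growth. Among the open problems of their paper they asked
\emph{whether the UIPQ carries any nonconstant harmonic function of
polynomial growth}. We show that it does.

Our approach comes from function theory. By the Denjoy--Carleman--Ahlfors
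theorem, a function with many asymptotic tracts has to grow fast. The
theorems of Cartwright and Spencer on multivalent functions \cite{Hay} go
in the opposite direction: a function which takes each value at most $k$
times grows at most like a power, with an exponent proportional to $k$.

We use a discrete form of the second principle. In a large finite piece of
the map we solve the Dirichlet problem with a trigonometric polynomial of
degree $k$ as boundary data. The solution and its conjugate define a system
of squares, as in \cite{BSST} and \cite{BS}. Counting sign changes on the
boundary, a familiar device for planar networks \cite{CIM}, shows that the
squares cover the plane at most $k$ times. The length--area method then
gives a growth estimate which does not depend on the finite piece. This is
done in Sections \ref{s1} and \ref{s2} under a condition which we call
\emph{logarithmic type} (Definition \ref{dlog}).

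\medskip
\noindent{\bf Theorem \ref{tdet}.} {\it If an infinite quadrangulation $Q$
has logarithmic type with constant $\Lambda$, then
$\dim\HH_{10^4\Lambda k}(Q)\ge 2k+1$ for every integer $k\ge1$.}
\medskip

Logarithmic type is a form of a logarithmic upper bound for effective
resistance in the dual map. Gwynne and Miller \cite{GM} obtained a
logarithmic upper bound for resistances in mated-CRT maps, and a
polylogarithmic one for the uniform infinite triangulation. A
polylogarithmic bound would not give polynomial growth.

For the UIPQ we start from a recent preprint of OpenAI \cite{OAI}, which
proves that the conformal uniformizations of certain random maps converge.
It is used only through statement (A) of Section \ref{s3}. That statement
concerns a Riemann surface, and gives no rate of convergence. In Section
\ref{s3} we pass from the surface to the graph by a vertex-splitting
argument, which controls the vertices of high degree. In Section \ref{s4}
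we show that distant annuli are almost independent. In the last section we
use this to obtain almost sure bounds at all scales, and prove the main
result.

\medskip
\noindent{\bf Theorem \ref{tmain}.} {\it There is a deterministic constant
$\kappa<\infty$ such that almost surely
$$
\dim\HH_{\kappa k}(Q_\infty)\ge 2k+1\qquad\text{for all integers }k\ge1.
$$
In particular, $Q_\infty$ almost surely carries nonconstant harmonic
functions of polynomial growth.}
\medskip

Thus the minimal growth of a nonconstant harmonic function on the UIPQ,
about which \cite{BDKY} also asks, is polynomial. We do not determine the
exponent, and we do not consider upper bounds for the dimension.

We end with the notation. An \emph{infinite quadrangulation} is a connected
locally finite map, properly embedded in the plane, whose faces are bounded
and have degree four. Multiple edges are allowed. There are no loops, since
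the map is bipartite. A function $h$ is harmonic at $x$ if
$\sum(h(y)-h(x))=0$, the sum being over the edges $xy$ at $x$. For an edge
$e=xy$ we put $|dh(e)|=|h(x)-h(y)|$. By $B(x,r)$ we denote the set of
vertices at graph distance at most $r$ from $x$. Cycles are always simple,
and a cycle \emph{surrounds} a set if the set lies in the bounded component
of its complement. The letter $C$ stands for constants which may change
from line to line.

\section{Conjugate functions and systems of squares}\label{s1}

\subsection{} In this section and the next, $Q$ is a fixed infinite
quadrangulation with root vertex $o$. A set of faces is \emph{connected} if
it is connected in the dual graph.

\begin{lemma}\label{louter}
For every finite nonempty connected set $U$ of faces there is a cycle which
surrounds all the faces of $U$, and each edge of which has a face of $U$ on
its inner side.
\end{lemma}

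\begin{proof}
The faces outside $U$ form exactly one infinite component $W$. Both $W$ and
its finite complement are connected, so by planar duality the edges between
them form a cycle. A face which is adjacent to $W$ and not in $W$ belongs
to $U$.
\end{proof}

We call this cycle the \emph{outer cycle} of $U$. The lemma shows, in
particular, that every bounded set is surrounded by a cycle.

Fix $k\ge1$ and a cycle $\Gamma=(x_1,\dots,x_N)$ with $N>2k$. Let $D$ be
the closed disc bounded by $\Gamma$. Vertices and edges of $D$ which do not
belong to $\Gamma$ are called \emph{inner}. Let $V_\Gamma$ be the space of
functions $h$ on the vertices of $D$ which are harmonic at the inner
vertices and satisfy
$$
h(x_j)=T(2\pi j/N),\qquad 1\le j\le N,
$$
for some real trigonometric polynomial $T$ of degree at most $k$. Then
$\dim V_\Gamma=2k+1$.

Each $h\in V_\Gamma$ has a conjugate $h^*$. It is defined on the faces of
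$D$, up to an additive constant, by
$$
h^*(F_{\rm left})-h^*(F_{\rm right})=h(y)-h(x)
$$
for every inner edge oriented from $x$ to $y$. This is consistent, because
a closed dual path in $D$ encloses only inner vertices. To the corner of a
face $F$ at a vertex $x$ we assign the point
$$
f(x,F)=(h(x),h^*(F))\in\mathbb R^2 .
$$
The four corners adjacent to an inner edge $e$ are sent to the vertices of
a square $S_e$ of side $s_e=|dh(e)|$.

\begin{lemma}\label{lmult}
Almost every point of $\mathbb R^2$ lies in at most $k$ of the squares
$S_e$.
\end{lemma}

\begin{proof}
Let $t$ not be a value of $h$. Consider the edges of $D$ on whose endpoints
$h-t$ has opposite signs. Orient their dual edges so that the endpoint with
$h>t$ is on the right. Around each face of $D$ these dual edges point
alternately inwards and outwards. Hence they split into directed cycles and
directed paths which enter and leave $D$ through edges of $\Gamma$.

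The function $h^*$ increases strictly at each step across an inner edge, so
there are no cycles. Since $T-t$ has at most $2k$ zeros on the circle,
there are at most $k$ paths. The squares belonging to one path meet the
line $\{t\}\times\mathbb R$ in segments with disjoint interiors.
\end{proof}

\subsection{} We write $|w|$ for the maximum norm on $\mathbb R^2$. Let
$t>0$. An inner edge $e$ \emph{crosses the level $t$} if $S_e$ has a vertex
of norm at most $t$ and a vertex of norm greater than $t$. The crossing is
\emph{large} if $s_e>t/2$, and \emph{small} otherwise.

If the crossing is large, then $S_e$ contains a square of side $t/2$ lying
in $\{|w|\le 3t/2\}$. Comparing areas and using Lemma \ref{lmult}, we get
\begin{equation}\label{elarge}
\#\{\text{large crossings of the level }t\}\le 36k .
\end{equation}

Let $\KK$ be a connected set of faces of $D$. Normalize $h^*$ to vanish on
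one fixed face of $\KK$, and let $m$ be the maximum of $|f|$ over the
corners of the faces in $\KK$. For $t>m$, consider the faces of $D$ at all
of whose corners $|f|\le t$. Let $U_t$ be the component of this set
containing $\KK$, and let $\Gamma_t$ be the outer cycle of $U_t$.

\begin{lemma}\label{lcross}
Every edge $e$ of $\Gamma_t$ is a side of a face of $D$ which has a side
$e'$ of one of the following kinds:
\begin{enumerate}
\item[(i)] $e'$ is an inner edge crossing the level $t$;
\item[(ii)] $e'$ lies on $\Gamma$ and has an endpoint at which $|h|\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ lies on $\Gamma$ or crosses the level $t$, take $e'=e$. Otherwise
the face $F$ on the outer side of $e$ lies in $D$, and $|f|\le t$ at its
two corners adjacent to $e$. As $F\notin U_t$, it also has a corner with
$|f|>t$. Hence $F$ has two consecutive corners with $|f|\le t$ and $|f|>t$.
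Take for $e'$ the side which joins them.
\end{proof}

\section{The growth inequality}\label{s2}

\subsection{} We now formulate the geometric hypothesis.

\begin{definition}\label{dlog}
We say that $Q$ has \emph{logarithmic type with constant $\Lambda$} if for
every $\eta>0$ there is $r_0$ with the following property. For all
sufficiently large integers $R$ there is a finitely supported function
$\rho_R$ on the edges such that
$$
0\le\rho_R\le\eta,\qquad \sum_e\rho_R(e)^2\le\Lambda\log R,
$$
and $\sum_{e\in\Gamma'}\rho_R(e)\ge1$ for every cycle $\Gamma'$ which
surrounds $B(o,r_0)$ and meets $B(o,R)$.
\end{definition}

Assume that $Q$ has logarithmic type. Put $\eta=1/(1000k)$, take the
corresponding $r_0$, and let $\KK$ be the set of faces incident to a vertex
of $B(o,r_0)$. A cycle which surrounds the faces of $\KK$ surrounds
$B(o,r_0)$. Taking $R$ large, we see that
\begin{equation}\label{elong}
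\text{every such cycle has at least }1000k\text{ edges.}
\end{equation}
Let $\Gamma$ be such a cycle, and let $V(\KK)$ be the set of vertices of
the faces in $\KK$.

\begin{lemma}\label{linj}
If $h\in V_\Gamma$ vanishes on $V(\KK)$, then $h=0$.
\end{lemma}

\begin{proof}
Suppose that $h\ne0$. We have $m=0$. Choose $t>0$ smaller than all the
nonzero values of $|f|$, $|h|$ and $s_e$. Every crossing of the level $t$
is then large, so at most $36k$ edges are of kind (i) in Lemma
\ref{lcross}. Since $T$ has at most $2k$ zeros, at most $4k$ edges are of
kind (ii). Each of these edges is incident to at most two faces. Therefore
$\Gamma_t$ has at most $8\cdot40k$ edges, contrary to \eqref{elong}.
\end{proof}

\begin{lemma}\label{lgrowth}
Let $R$ be so large that $\rho=\rho_R$ is defined. Suppose that $\Gamma$
surrounds $B(o,R)$ and the closures of all faces incident to an edge in the
support of $\rho$. Then every $h\in V_\Gamma$ satisfies
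\begin{equation}\label{emain}
\max_{B(o,R)}|h|\le 3m\,\exp\Big(10^4k\sum_e\rho(e)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $h\ne0$, so that $m>0$ by Lemma \ref{linj}. Let
$x\in B(o,R)$ and $M=|h(x)|$. Suppose that $L=\log(M/m)\ge\log3$, for
otherwise there is nothing to prove.

By the maximum principle, $x$ is joined to $\Gamma$ by a path on which
$|h|\ge M$. For $m<t<M$ this path avoids $\Gamma_t$, so $x$ lies outside
$\Gamma_t$. Thus $\Gamma_t$ surrounds $B(o,r_0)$ and meets $B(o,R)$, and
its $\rho$-length is at least $1$.

Let $\tilde\rho(e')$ be the sum of $\rho$ over the eight sides, counted
with multiplicity, of the two faces incident to $e'$. Then
$$
\tilde\rho\le8\eta,\qquad \sum\tilde\rho^{\,2}\le64\sum\rho^2 .
$$
If $e\in\Gamma_t$ and $\rho(e)>0$, then case (ii) of Lemma \ref{lcross} is
excluded by the choice of $\Gamma$. Hence the sum of $\tilde\rho$ over the
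edges crossing the level $t$ is at least $1$. By \eqref{elarge}, the large
crossings contribute at most $288k\eta<1/2$.

Let $I_e$ be the set of $t\in(m,M)$ at which $e$ is a small crossing, and
put $\ell_e=\int_{I_e}dt/t$. Integrating against $dt/t$, we find
\begin{equation}\label{elength}
\frac L2\le\sum_e\tilde\rho(e)\,\ell_e .
\end{equation}
The set $I_e$ lies in an interval of length $s_e$. For $t\in I_e$ we have
$t/2\le|w|\le3t/2$ throughout $S_e$. So, if $I_e$ is not empty,
$$
\ell_e^2\le\frac{s_e^2}{(\inf I_e)^2}\le\frac94\int_{S_e}\frac{dw}{|w|^2}.
$$
By Lemma \ref{lmult},
$$
\sum_e\ell_e^2\le\frac{9k}4\int_{m/2\le|w|\le3M/2}\frac{dw}{|w|^2}
=18k(L+\log3)\le36kL .
$$
Now \eqref{elength} and the Cauchy--Schwarz inequality give
$L\le4\cdot64\cdot36\,k\sum\rho^2$, and \eqref{emain} follows.
\end{proof}

\subsection{} It remains to let $\Gamma$ tend to infinity.

\begin{theorem}\label{tdet}
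If an infinite quadrangulation $Q$ has logarithmic type with constant
$\Lambda$, then $\dim\HH_{10^4\Lambda k}(Q)\ge2k+1$ for every integer
$k\ge1$.
\end{theorem}

\begin{proof}
Take a sequence of cycles $\Gamma^n$ which eventually surround every
bounded set. By Lemma \ref{linj}, the space $V_{\Gamma^n}$ has a basis
$h^n_0,\dots,h^n_{2k}$ whose restrictions to $V(\KK)$ are orthonormal in
$\ell^2(V(\KK))$. For these functions $m\le C$, where $C$ depends only on
$\KK$. By Lemma \ref{lgrowth}, for every large $R$ and all $n\ge n(R)$,
$$
\max_{B(o,R)}|h^n_i|\le3C\,R^{10^4\Lambda k}.
$$
Along a subsequence all the $h_i^n$ converge pointwise. The limits are
harmonic on $Q$ and satisfy the same bound. They are linearly independent,
since they are orthonormal on $V(\KK)$.
\end{proof}

\begin{example}
The square lattice has logarithmic type: for edges within distance $2R$ of
$o$, take $\rho_R(e)=C/(r_0+d(o,e))$ with $r_0\ge C/\eta$. So the linear
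dependence of the exponent on $k$ in Theorem \ref{tdet} cannot be improved.
\end{example}

\section{The Dirichlet sum of the uniformizing map}\label{s3}

\subsection{} Let $Q$ be a finite quadrangulation of the sphere. Replace
each face by four unit equilateral triangles meeting at its centre. We
obtain a Riemann surface $X(Q)$. Mark three independent points of $X(Q)$,
uniformly distributed with respect to area, and let
$\varphi:X(Q)\to\widehat{\mathbb C}$ be the conformal map which sends them
to $0,1,\infty$. Distances, diameters and areas in $\widehat{\mathbb C}$
are spherical.

Let $Q_n$ be a uniform rooted quadrangulation with $n$ faces. Its image
$M_n$ under Tutte's bijection is a uniform rooted map with $n$ edges. The
vertices of $M_n$ form one colour class of $Q_n$, and $X(Q_n)$ is the
surface glued from the flag triangles of $M_n$. We use the following
results.

\begin{enumerate}
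\item[(A)] (The case $q=1$ of the main theorem of \cite{OAI}.) There are
constants $a_n>0$ such that the sets
$$
\{(\varphi(x),\varphi(y),a_nd_{M_n}(x,y)):\ x,y\text{ vertices of }M_n\}
$$
converge in law, in the Hausdorff topology, to the graph of a random metric
inducing the usual topology of $\widehat{\mathbb C}$. The largest diameter
of the image of a triangle under $\varphi$ tends to $0$ in probability.

\item[(B)] (\cite[Theorem 2]{Leh}.) The maximum of
$n^{-1/4}|d_{Q_n}-d_{M_n}|$ over pairs of vertices of $M_n$ tends to $0$ in
probability.

\item[(C)] (\cite[Theorem 7]{LG}.) The vertex set of $Q_n$, with the metric
$(9/8n)^{1/4}d_{Q_n}$ and the uniform probability measure, converges in law
to the Brownian map in the Gromov--Hausdorff--Prokhorov topology. The
measure on the Brownian map has full support.

\item[(D)] (\cite{CLG}.) For every $\eps>0$ there is $\alpha>0$ such that,
for all large $n$, the maps $Q_n$ and $Q_\infty$ can be coupled so that
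their balls of radius $\alpha n^{1/4}$ about the root coincide with
probability at least $1-\eps$.
\end{enumerate}

\begin{lemma}\label{lsep}
For all $a,\eps>0$ there is $b>0$ such that, for large $n$, with
probability at least $1-\eps$,
\begin{enumerate}
\item[(i)] any two vertices of $Q_n$ with $d_{Q_n}(x,y)\ge an^{1/4}$ have
images under $\varphi$ at distance at least $b$;
\item[(ii)] $|B(y,an^{1/4})|\ge bn$ for every vertex $y$ of $Q_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A), (B) and (C), both $a_n\diam M_n$ and $n^{-1/4}\diam M_n$ converge
in law to positive finite random variables. Hence $a_nn^{1/4}$ stays
between two positive constants. For vertices of $M_n$, assertion (i) now
follows from (A), (B) and the uniform continuity of the limiting metric.
Any other vertex of $Q_n$ is adjacent to a vertex of $M_n$, and the images
of the edges are uniformly small by (A). Assertion (ii) follows from (C),
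since in a compact space a measure of full support is bounded below on the
balls of a given radius.
\end{proof}

\subsection{} Near a vertex of high degree the images of the triangles are
long and thin, so their diameters are not controlled by their areas. We
shall remove such vertices by surgery, and for this we need a distortion
estimate.

\begin{lemma}\label{ldist}
Let $J,J'\subset\widehat{\mathbb C}$ be nonempty compact sets which do not
contain $0,1,\infty$. Let
$g:\widehat{\mathbb C}\setminus J'\to\widehat{\mathbb C}\setminus J$ be a
conformal bijection fixing these three points. Then $\diam J\le C\diam J'$,
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
It suffices to treat the case where $\diam J'\le\delta$ with $\delta$
small, and to show that $\diam J\le C\delta$. Rotate the source sphere so
that $J'\subset\{|\zeta|\le\delta\}$. The points $0,1,\infty$ become points
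$\zeta_1,\zeta_2,\zeta_3$ with the same mutual distances.

Choose a M\"obius map $T$ such that $G=T\circ g$ has the expansion
$\zeta+O(1/\zeta)$ at infinity. The complement of $G(\{|\zeta|>\delta\})$
lies in $\{|w|\le2\delta\}$, by a classical theorem on univalent functions
\cite[Chapter 1]{Pom}. In particular $T(J)$ lies in this disc.

Moreover, $|G(\zeta)-\zeta|\le3\delta$ wherever $G$ is defined. For
$|\zeta|\le\delta$ this follows from injectivity, and for $|\zeta|>\delta$
from the maximum principle. Thus $T$ sends $0,1,\infty$ to points within
$C\delta$ of $\zeta_1,\zeta_2,\zeta_3$. Hence $T^{-1}$ has a bounded
Lipschitz constant, and $\diam J\le C\delta$.
\end{proof}

\begin{proposition}\label{penergy}
The numbers $\Sigma_n=\EE\sum_e(\diam\varphi(e))^2$, where $e$ runs over
the edges of $Q_n$, are bounded.
\end{proposition}

\begin{proof}
Let $d_e$ be the sum of the degrees of the endpoints of $e$, and fix an
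integer $\Delta\ge2$.

We first consider the edges with $d_e\le\Delta$. Let $N_e\subset X(Q_n)$ be
the union of the open discs of radius $1/4$ about the endpoints of $e$ and
the open $1/10$-neighbourhood of $e$. It is a topological disc, and its
conformal type relative to $e$ depends only on the two degrees. Hence the
modulus of the ring $N_e\setminus e$ is bounded below in terms of $\Delta$.

By the definition of extremal length, some Jordan curve in this ring
encloses $e$ and has an image of length $\lambda$ with
$\lambda^2\le C_\Delta\operatorname{area}\varphi(N_e)$. If $\lambda$ is
small, the image of the enclosed disc has either diameter at most
$2\lambda$ or area at least $2\pi$. In every case
$(\diam\varphi(e))^2\le C_\Delta\operatorname{area}\varphi(N_e)$. Almost
every point lies in at most $2\Delta$ of these sets $N_e$. Therefore
\begin{equation}\label{elow}
\sum_{d_e\le\Delta}(\diam\varphi(e))^2\le C_\Delta .
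\end{equation}

Next we prove that, with an absolute constant $C_0$,
\begin{equation}\label{esplit}
\EE\sum_e(d_e-2)(\diam\varphi(e))^2\le C_0\,\Sigma_{n+1}.
\end{equation}
The sum on the left is the sum of $(\diam\varphi(e_1))^2$ over all triples
$(v,e_1,e_2)$, where $e_1,e_2$ are distinct edges at a vertex $v$.

Given a rooted quadrangulation $Q$ with $n$ faces and such a triple, cut
$Q$ along $e_1$ and $e_2$. This splits $v$ into two vertices and each $e_i$
into two edges. (The other endpoints of $e_1,e_2$ are not split, and they
may coincide.) Fill the opening with a new face $F$. We obtain a
quadrangulation $Q'$ with $n+1$ faces, rooted at the old root edge or at a
copy of it. Distinguish the corner of $F$ at which a copy of $e_1$ is
followed clockwise by a copy of $e_2$. Collapsing $F$ recovers
$(Q,v,e_1,e_2)$, so this construction is injective.

The surfaces $X(Q)\setminus(e_1\cup e_2)$ and
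$X(Q')\setminus\overline F$ are identical. Use the same three marked points
in both, and let $\varphi'$ be the resulting uniformization of $X(Q')$. By
Lemma \ref{ldist},
$$
\diam\varphi(e_1)\le C\diam\varphi'(\overline F)
\le C\sum_{e\subset\partial F}\diam\varphi'(e).
$$
To see the second inequality, note that if the sides of $F$ are mapped into
a small disc, then so is $F$. Indeed, the complement of the disc is
connected and contains one of the points $0,1,\infty$, which are not in
$\varphi'(F)$.

The law of the marked points obtained on $X(Q')$ has density at most
$((n+1)/n)^3\le8$ with respect to the uniform law. The number of rooted
quadrangulations with $n$ faces is $2\cdot3^n(2n)!/(n!\,(n+2)!)$, and it
increases by a factor less than $12$ when $n$ is replaced by $n+1$. Summing
over $Q'$ and the distinguished corner, we get \eqref{esplit}.

Choose $\Delta$ with $C_0/(\Delta-1)\le1/2$. Then \eqref{elow} and
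\eqref{esplit} give $\Sigma_n\le C_\Delta+\frac12\Sigma_{n+1}$. Since
trivially $\Sigma_n\le Cn$, iteration yields $\Sigma_n\le2C_\Delta$.
\end{proof}

\subsection{} We can now construct test functions on the UIPQ.

\begin{definition}
An \emph{$(E,\eta)$-cutoff} on a graph is a function $\chi$ with values in
$[0,1]$ such that $\sum_e|d\chi(e)|^2\le E$ and $|d\chi(e)|\le\eta$ for all
$e$.
\end{definition}

\begin{proposition}\label{pcut}
For every $\eps>0$ there is $E$ such that for every $\eta>0$ and all
sufficiently large integers $u$, the following holds in $Q_\infty$ with
probability at least $1-\eps$:
\begin{enumerate}
\item[(i)] some $(E,\eta)$-cutoff equals $1$ on $B(o,u)$ and vanishes at
all vertices with $d(o,x)\ge2u$;
\item[(ii)] $|B(y,u/4)|\ge u^4/E$ for all $y\in B(o,2u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both properties are determined by the ball of radius $3u$. Take $\alpha$
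from (D) for the error $\eps/4$, and put $n=\lceil(4u/\alpha)^4\rceil$. It
suffices to prove the two properties in $Q_n$ with probability at least
$1-3\eps/4$.

Apply Lemma \ref{lsep} with $a=\alpha/20$ and error $\eps/4$. This gives
(ii) if $E$ is large. For (i) put
$$
\chi(x)=\max\big\{0,\ 1-b^{-1}\operatorname{dist}
\big(\varphi(x),\varphi(B(o,u))\big)\big\}.
$$
This function has the required values, and
$|d\chi(e)|\le b^{-1}\diam\varphi(e)$. By Proposition \ref{penergy} and
Markov's inequality, $\sum|d\chi|^2\le E$ outside an event of probability
$\eps/4$, for some $E$ depending only on $\eps$. By (A), the probability
that $\max|d\chi|>\eta$ tends to $0$.
\end{proof}

\section{Hulls and the decoupling of annuli}\label{s4}

\subsection{} We recall the skeleton decomposition of $Q_\infty$, due to
Krikun \cite{Kr}, in the form given by Le Gall and Leh\'ericy
\cite[Section 2]{LGL}; see also \cite[Section 2]{Leh}.

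For each integer $r\ge1$ there is a Jordan curve $\CC_r$ made of diagonals
of faces. It crosses no edge, all its vertices are at distance $r$ from
$o$, and all vertices outside it are at distance greater than $r$. These
curves are nested, and they depend only on the map and the vertex $o$. Let
$H_r$ be the number of diagonals in $\CC_r$, and put $H_0=1$. Let
$\An(u,v)$ be the closed annulus between $\CC_u$ and $\CC_v$, regarded as
an unrooted map.

For a vertex of $\An(u,v)$, the distance from $o$ is $u$ plus the distance
from $\CC_u$ along the edges of the annulus. So it is determined by the
annulus.

Given the part of the map inside $\CC_r$, the law of the part outside
$\CC_r$ depends only on $H_r$. For $0\le v<w$ and $p,q\ge1$,
\begin{equation}\label{etrans}
\PP(H_w=q\mid H_v=p)=\frac{\psi(q)}{\psi(p)}\,P_q(Y_{w-v}=p).
\end{equation}
Here $\psi(q)\asymp q^{-1/2}$, and under $P_q$ the process $Y$ is a
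Galton--Watson process started from $q$ individuals. Under $P_1$ the
generating function of $Y_n$ is
$$
g_n(y)=F_n(s(y)),\qquad F_n(s)=1-\frac8{(s+2n)^2-1},\qquad
s(y)=\sqrt{\frac{9-y}{1-y}} .
$$

Put $\pi_r=g_r(0)=1-2/((r+1)(r+2))$. Since $g_r'(0)\asymp r^{-3}$, formula
\eqref{etrans} with $v=0$ gives
\begin{equation}\label{eperim}
\PP(H_r=q)\asymp q^{1/2}r^{-3}\pi_r^q,\qquad\text{and hence}\qquad
\sup_r\EE\,e^{H_r/(6r^2)}<\infty .
\end{equation}

\begin{lemma}\label{lkernel}
For every $\theta>0$ there are $K,C$ such that, for $v\ge1$ and $w\ge Kv$,
$$
\PP(H_w=q\mid H_v=p)\le C\,e^{\theta p/v^2+\theta q/w^2}\,\PP(H_w=q).
$$
\end{lemma}

\begin{proof}
Let $c_j=P_1(Y_n=j)$. The function $s$ is analytic off $[1,9]$ and has
positive real part there. In the closed right half-plane $F_n$ is bounded
and $|F_n'|\le Cn^{-3}$. So the jump of $g_n$ across $[1,9]$ is at most
$Cn^{-3}(y-1)^{-1/2}$. Moving the contour in Cauchy's formula onto this
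segment, we obtain for $j\ge1$
$$
c_j\le Cn^{-3}\int_1^9(y-1)^{-1/2}y^{-j-1}\,dy\le Cn^{-3}j^{-1/2}.
$$
By the symmetry between the $q$ ancestors, for $0<y<1$,
\begin{align*}
P_q(Y_n=p)&=\frac qp\sum_{j=1}^pj\,c_j\,P_{q-1}(Y_n=p-j)\\
&\le Cq\,p^{-1/2}n^{-3}\,P_{q-1}(Y_n\le p)
\le Cq\,p^{-1/2}n^{-3}\,y^{-p}g_n(y)^{q-1}.
\end{align*}

Take $K\ge2$, $n=w-v\ge w/2$ and $y=\pi_{lv}$, where $l$ is a positive
integer. Then $g_n(y)=\pi_{n+lv}\le\pi_{w+lv}$. By \eqref{etrans} and
\eqref{eperim},
$$
\frac{\PP(H_w=q\mid H_v=p)}{\PP(H_w=q)}
\le C\pi_{lv}^{-p}\Big(\frac{\pi_{w+lv}}{\pi_w}\Big)^q
\le C\exp\Big(\frac{Cp}{l^2v^2}+\frac{Clq}{Kw^2}\Big),
$$
with absolute constants. Choose first $l$ and then $K$ large.
\end{proof}

\begin{proposition}\label{pdec}
For every $\beta\in(0,1)$ there are an integer $K$ and a constant $C$ with
the following property. Let $1\le u_i<v_i$ and $u_{i+1}\ge Kv_i$, and let
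the event $A_i$ be determined by $\An(u_i,v_i)$. Then
$$
\PP(A_1\cap\dots\cap A_l)\le\prod_{i=1}^l C\,\PP(A_i)^\beta .
$$
\end{proposition}

\begin{proof}
Decompose according to the values of all $H_{u_i}$ and $H_{v_i}$. Apply the
Markov property, and use Lemma \ref{lkernel} for each transition from $v_i$
to $u_{i+1}$. The resulting sum factorizes, and it is at most
$$
\prod_{i=1}^lC\,\EE\Big[\mathbf 1_{A_i}
\exp\big(\theta H_{u_i}/u_i^2+\theta H_{v_i}/v_i^2\big)\Big].
$$
Take $\theta=(1-\beta)/12$, and apply H\"older's inequality and
\eqref{eperim}.
\end{proof}

\subsection{} Proposition \ref{pdec} turns the estimate of Proposition
\ref{pcut} into a polynomial one. Such an iteration over concentric annuli
is a standard tool in Liouville quantum gravity, and it also appears in
\cite{OAI}.

\begin{definition}
The annulus $\An(u,2u)$ is \emph{good} for $(E,\eta)$ if it carries an
$(E,\eta)$-cutoff equal to $1$ on $\CC_u$ and to $0$ on $\CC_{2u}$, and if
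it contains at least $u^4/E$ vertices of $B(o,2u)$. A vertex $x$ is
\emph{$(s,S)$-good} if, for some integer $u$ with $s\le u\le S/2$, the
annulus $\An(u,2u)$ constructed around $x$ in place of $o$ is good.
\end{definition}

The goodness of an annulus is determined by that annulus. We always extend
its cutoff by $1$ inside and by $0$ outside, which gives an
$(E,\eta)$-cutoff on $Q_\infty$.

\begin{lemma}\label{lgood}
There are constants $E$ and $C$ such that for every $\eta>0$ there is $s_0$
with
\begin{equation}\label{egood}
\PP\big(o\text{ is not }(s,S)\text{-good}\big)\le C(s/S)^{45},
\qquad s_0\le s\le S.
\end{equation}
Moreover, there is $\delta\in(0,1]$ such that
\begin{equation}\label{ethin}
\PP\big(|B(o,\sigma)|<\delta\sigma^5/r\big)\le C(\sigma/r)^{11},
\qquad1\le\sigma\le r.
\end{equation}
\end{lemma}

\begin{proof}
On the event of Proposition \ref{pcut} the annulus $\An(u,2u)$ is good.
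Indeed, we can restrict the cutoff to it, and it contains $B(y,u/4)$ for
any vertex $y$ of $\CC_{\lfloor3u/2\rfloor}$.

Take $K$ and $C$ from Proposition \ref{pdec} with $\beta=1/2$. Choose
$\eps$ with $C\eps^{1/2}\le(2K)^{-45}$, and let $E$ correspond to this
$\eps$. Among the numbers $u_i=\lceil s\rceil(2K)^{i-1}$, at least
$\log(S/s)/\log(2K)-2$ satisfy $2u_i\le S$. Proposition \ref{pdec}, applied
to the events that the annuli $\An(u_i,2u_i)$ are not good, gives
\eqref{egood}.

For \eqref{ethin} use \eqref{egood} with $\eta=1$, $S=\sigma$ and
$s=\sigma(\sigma/r)^{1/4}$. If $o$ is $(s,S)$-good, then
$|B(o,\sigma)|\ge s^4/E=\sigma^5/(Er)$. If $s<s_0$, the event in
\eqref{ethin} is empty provided that $\delta s_0^4\le1$.
\end{proof}

From now on $E$ and $\delta$ are fixed. The constants denoted by $C$ will
not depend on $\eta$.

\section{Application to the uniform infinite quadrangulation}\label{s5}

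\subsection{} Put $\vol B=\sum_{x\in B}\deg x$. We need three more facts
about $Q_\infty$.

First, it is a local limit of maps rooted at a uniform oriented edge. So it
satisfies the mass transport principle \cite{AL}: for $\Phi\ge0$,
\begin{equation}\label{emtp}
\EE\sum_x\deg(x)\,\Phi(Q_\infty,o,x)=\EE\sum_x\deg(x)\,\Phi(Q_\infty,x,o).
\end{equation}
Second, the first moment bound for the number of faces in a hull, proved in
\cite{LGL}, gives
\begin{equation}\label{evol}
\EE\vol B(o,r)\le Cr^4,\qquad r\ge1 .
\end{equation}
Third, by \cite[Theorem 1]{LGL}, for $0<\eps<1$,
\begin{equation}\label{eneck}
\PP\big(\text{some cycle of length}\le\eps r\text{ surrounds }B(o,r+1)\big)
\le C\eps^{1.9}.
\end{equation}

Fix $\eta>0$. In the next two lemmas $r$ and $t$ are powers of $2$ with
$1\le t\le r^{1/2}$, and $r$ exceeds a threshold depending on $\eta$. We
put
$$
s=r/t,\qquad S=r\,t^{-4/5}.
$$
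The estimates are trivial for bounded $t$, so we may assume in the proofs
that $2s\le S\le r/20$.

\begin{lemma}\label{lnet}
With probability at least $1-Ct^{-2}$, every vertex of $B(o,2r)$ is within
distance $s$ of a $(2s,S)$-good vertex.
\end{lemma}

\begin{proof}
By \eqref{evol}, the event $\mathcal V=\{\vol B(o,6r)\le t^2r^4\}$ has
probability at least $1-Ct^{-2}$. Consider a property of vertices which $o$
has with probability $p$, and let $N$ be the number of vertices of
$B(o,3r)$ that have it. On $\mathcal V$, each such vertex $x$ satisfies
$\vol B(x,3r)\le t^2r^4$. Hence \eqref{emtp} gives
\begin{equation}\label{ecount}
\EE[N\mathbf 1_{\mathcal V}]\le p\,t^2r^4 .
\end{equation}

Put $\omega(\sigma)=\delta\sigma^5/r$. For a power of two $\sigma\le s$,
let $N_\sigma$ count the vertices $x\in B(o,3r)$ with
$|B(x,\sigma)|<\omega(\sigma)$. Let $N'$ count the vertices of $B(o,3r)$
which are not $(2s,S)$-good. By Lemma \ref{lgood}, \eqref{ecount} and
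Markov's inequality,
\begin{align*}
\PP\big(\mathcal V,\ N_\sigma\ge\omega(\sigma/2)\big)
&\le Ct^2(\sigma/r)^{6},\\
\PP\big(\mathcal V,\ N'\ge\omega(s/2)\big)
&\le Ct^2\cdot t^{-9}\cdot t^5=Ct^{-2}.
\end{align*}
So, with probability at least $1-Ct^{-2}$, we have $N'<\omega(s/2)$ and
$N_\sigma<\omega(\sigma/2)$ for all these $\sigma$.

Assume this, and let $y\in B(o,2r)$. We claim that
$|B(y,\sigma)|\ge\omega(\sigma/2)$ for all powers of two $\sigma\le s$.
This is clear for $\sigma=1$. If it holds for $\sigma$, then $B(y,\sigma)$
has more than $N_\sigma$ vertices. So it contains a vertex $x$ with
$|B(x,\sigma)|\ge\omega(\sigma)$, and therefore
$|B(y,2\sigma)|\ge\omega(\sigma)$. This proves the claim. In particular
$|B(y,s)|>N'$, so $B(y,s)$ contains a $(2s,S)$-good vertex.
\end{proof}

\subsection{} Write $\An_r=\An(r/2,4r)$.

\begin{definition}
An $(E,\eta)$-cutoff on $\An_r$ is \emph{admissible} if it vanishes on both
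boundary curves and has a zero on every cycle which separates them. Let
$Z_r$ be the least power of two $t\ge1$ with the following property: for
each vertex $y$ of $\An_r$ with $r\le d(o,y)\le2r$, some admissible cutoff
equals $1$ at all vertices joined to $y$ by a path in $\An_r$ of length at
most $r/t$. If there is no such $t$, put $Z_r=\infty$.
\end{definition}

The random variable $Z_r$ is determined by $\An_r$.

\begin{lemma}\label{ltail}
We have $\PP(Z_r>t)\le Ct^{-3/2}$.
\end{lemma}

\begin{proof}
Assume that the event of Lemma \ref{lnet} occurs, and that no cycle of
length at most $2S+2$ surrounds $B(o,r/2+1)$. By \eqref{eneck}, these
assumptions fail with probability at most $Ct^{-2}+Ct^{-1.52}$. We show
that they imply $Z_r\le t$.

Let $y$ be as in the definition of $Z_r$, and choose a $(2s,S)$-good vertex
$x\in B(y,s)$. A good annulus around $x$ gives an $(E,\eta)$-cutoff $\chi$
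which equals $1$ on $B(x,2s)\supset B(y,s)$. It vanishes on and outside a
Jordan curve $\CC'$, made of diagonals, whose vertices lie in $B(x,S)$. All
vertices of $B(x,S+1)$ have distance from $o$ between $3r/4$ and $3r$.
Hence $\CC'$ lies in the interior of $\An_r$.

Suppose that $\CC'$ winds around $o$. Replace each of its diagonals by two
sides of the corresponding face, and join the vertices of $\CC'$ to $x$ by
geodesics. This writes the winding number of $\CC'$ as a sum of winding
numbers of closed walks in $B(x,S+1)$, each of length at most $2S+2$. One
of these walks contains a cycle surrounding $o$. This cycle avoids
$B(o,r/2+1)$ and therefore surrounds it, which is a contradiction.

Thus $\CC'$ bounds a disc contained in $\An_r$. Any cycle on which $\chi$
is positive lies in this disc, and so does not separate the boundary
curves. Hence $\chi$ is admissible.
\end{proof}

\begin{lemma}\label{lsum}
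There is a constant $\Lambda_0$, independent of $\eta$, with the following
property. Almost surely there is $j_0$ such that $Z_{2^j}\le j$ for all
$j\ge j_0$, and
$$
\sum_{j=j_0}^nZ_{2^j}\le\Lambda_0n\qquad\text{for all sufficiently large }n.
$$
\end{lemma}

\begin{proof}
Let $t_j$ be the largest power of two not exceeding $j^{0.7}$. There is a
deterministic $j_1=j_1(\eta)$ such that Lemma \ref{ltail} applies to
$r=2^j$ and all $t\le t_j$ when $j\ge j_1$. In particular
$\PP(Z_{2^j}>t_j)\le Cj^{-1.05}$. By the Borel--Cantelli lemma, there is a
random $j_0\ge j_1$ such that $Z_{2^j}\le t_j$ for $j\ge j_0$.

For a power of two $t\le n^{0.7}$, let $J(n,t)$ be the set of
$j\in[j_1,n]$ such that $t\le t_j$ and $Z_{2^j}>t$. Take $K$ from
Proposition \ref{pdec} with $\beta=14/15$, and an integer $M$ with
$2^{M-3}\ge K$. That proposition applies to the annuli $\An_{2^j}$ with $j$
in one residue class modulo $M$. Hence, for some constant $C_1\ge1$, the
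probability that $J(n,t)$ has at least $l$ elements in a given class is at
most
$$
\binom nl\big(C_1t^{-1.4}\big)^l\le\big(eC_1nt^{-1.4}/l\big)^l .
$$
Take $l=\lceil2eC_1nt^{-1.4}\rceil$. Then $l\ge n^{0.02}$, and the
probability is at most $2^{-n^{0.02}}$. Sum over the classes, over $t$ and
over $n$. Almost surely, for all large $n$ and all powers of two
$t\le n^{0.7}$, we get $|J(n,t)|\le Cnt^{-1.4}$.

Finally, $Z_{2^j}$ equals $1$ plus the sum of the powers of two less than
$Z_{2^j}$. Therefore
$$
\sum_{j=j_0}^nZ_{2^j}\le n+\sum_t t\,|J(n,t)|
\le n+Cn\sum_tt^{-0.4}\le\Lambda_0n,
$$
where $t$ runs over the powers of two not exceeding $n^{0.7}$.
\end{proof}

\subsection{} We are ready to prove the main result.

\begin{theorem}\label{tmain}
There is a deterministic constant $\kappa<\infty$ such that almost surely
$\dim\HH_{\kappa k}(Q_\infty)\ge2k+1$ for all integers $k\ge1$.
\end{theorem}

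\begin{proof}
By Theorem \ref{tdet}, it suffices to show that $Q_\infty$ almost surely
has logarithmic type with a deterministic constant. Only countably many
values of $\eta$ need be considered, so we fix one. Take $j_0$ from Lemma
\ref{lsum} and put $r_0=2^{j_0}$. Let $\gamma$ be an infinite geodesic ray
from $o$. Note that $\gamma(i)$ lies outside $\CC_v$ whenever $i>v$.

By \eqref{egood} and the Borel--Cantelli lemma, almost surely $o$ is
$(R,R^2)$-good for all large integers $R$. For such an $R$, let $\chi_0$ be
an $(E,\eta)$-cutoff which equals $1$ on $B(o,R)$ and vanishes outside
$\CC_{R^2}$.

Put $n=\lceil2\log_2R\rceil$. For $j_0\le j\le n$, the part of $\gamma$
between the times $2^j$ and $2^{j+1}$ lies in $\An_{2^j}$. Divide it into
$Z_{2^j}$ arcs of equal length. For each arc choose an admissible cutoff on
$\An_{2^j}$ which equals $1$ on that arc, and extend it by zero. Let
$\rho_R(e)$ be the maximum of $|d\chi(e)|$ over all these cutoffs and
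$\chi_0$. Then $\rho_R$ has finite support and $\rho_R\le\eta$. For large
$R$, Lemma \ref{lsum} gives
$$
\sum_e\rho_R(e)^2\le E(1+\Lambda_0n)\le\Lambda\log R,
$$
where $\Lambda$ is deterministic and does not depend on $\eta$.

Let $\Gamma'$ be a cycle which surrounds $B(o,r_0)$ and meets $B(o,R)$. It
remains to find one of our cutoffs which takes both values $0$ and $1$ on
$\Gamma'$, for then $\sum_{e\in\Gamma'}\rho_R(e)\ge1$.

If $\Gamma'$ has a vertex outside $\CC_{R^2}$, we can take $\chi_0$.
Otherwise $\Gamma'$ meets $\gamma$ at a vertex $\gamma(i)$ with
$r_0<i\le R^2$. One of the chosen cutoffs $\chi$, admissible on some
$\An_{2^j}$, equals $1$ at this vertex. If $\chi$ were positive on all of
$\Gamma'$, then $\Gamma'$ would lie in the interior of $\An_{2^j}$. Since
it surrounds $o$, it would separate the two boundary curves. This
contradicts admissibility.

Thus $Q_\infty$ has logarithmic type with constant $\Lambda$, and the
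theorem holds with $\kappa=10^4\Lambda$.
\end{proof}

\begin{remark}
The constant $\kappa$ given by this proof is not explicit. In the
$\sqrt{8/3}$-quantum cone, a Euclidean disc of radius $s$ about the origin
has area roughly $s^{2/3}$, while a metric ball of radius $r$ has area
roughly $r^4$. This suggests that the minimal growth exponent is $6$, and
that $\dim\HH_\alpha(Q_\infty)=2\lfloor\alpha/6\rfloor+1$ when $\alpha$ is
not a multiple of $6$. We have not proved this.
\end{remark}

\end{document}
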